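# A Short Proof of the Distortion-Rate Formula for Sub-Nyquist Sampled Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kipnis, Goldsmith, Eldar and Weissman showed that the distortion-rate function of a stationary Gaussian process, given its filtered and noisy uniform samples, has a reverse waterfilling form. We give a short proof that treats single-branch and multi-branch sampling together. Over a finite time window, the problem reduces to waterfilling over the eigenvalues of one finite-rank operator. Parseval's identity identifies the limit of this operator as the window grows, and stationarity then gives the limiting distribution of its eigenvalues. Time is never discretized, and neither Szegő's theorem nor the waterfilling formula for stationary processes is assumed. The only distortion-rate function taken as known is that of finitely many independent Gaussian variables. The proof applies to all integrable spectral densities.

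## I. Introduction

Suppose that an analog signal is filtered and sampled, and that the samples are then described using $R$ bits per time unit. Both operations lose information. For a stationary Gaussian signal, Kipnis, Goldsmith, Eldar and Weissman [1] determined the least mean squared error in reconstructing the signal from such a description. It is obtained by reverse waterfilling over a ratio of two aliased spectra. This paper derives their formula directly from the definition of the indirect distortion-rate function (iDRF).

### A. Related work

Reverse waterfilling for stationary Gaussian processes is due to Kolmogorov and Pinsker [2]. Dobrushin and Tsybakov [3] extended it to noisy observations. Their separation of the problem into estimation followed by compression was developed further by Wolf and Ziv [4].

The proof in [1] discretizes the source on a grid $M$ times finer than the sampling grid and stacks the resulting values into a stationary vector process. It then applies the waterfilling formula for such processes, which rests on the eigenvalue asymptotics of block Toeplitz matrices. Passing to the limit $M\to\infty$ requires a lemma on aliased cross terms, as well as the convergence of distortion-rate functions under dense sampling, for which [1] refers to [5]. These steps are then repeated for several branches.

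The shortest later derivation that we know is by Kipnis, Goldsmith and Eldar [6]. They view the estimate of the source as a pulse-amplitude modulated signal and apply a general formula for cyclostationary processes. That formula is again proved from the vector waterfilling formula and a limit of discretizations, under a Lipschitz condition on the covariance.

Our ingredients also have precedents. Waterfilling over the finite-rank covariance of an estimate was used for sampled Wiener processes in [7]. Identity (8) below is the polyphase average of [1]. Identity (9) is the usual Fourier description of the frame operator of a shift-invariant system [8]. Studying large finite sections through their shifts and strong limits is standard for densities of states [9] and Szegő-type theorems [10]. We prove what we use from these sources.

### B. Main contributions

We prove the single-branch and multi-branch theorems of [1, Thms. 14 and 20] by one argument. The simplification comes from working in the linear span of the samples. In this space a finite window is already finite-dimensional, so the source needs no discretization. The infinite window is already diagonalized by frequency, and the resulting multiplier is the function that appears in the theorem.

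We do not need the Riemann integrability of sample paths assumed in [1]. The spectra may be unbounded, and the spectral matrix of the samples may be singular. We also show that the lower limit defining the iDRF is a limit.

### C. Organization

Section II states the problem and Section III explains the idea. Section IV treats estimation without a rate constraint, and Section V treats source coding over a finite window. Section VI combines the two to prove the theorem, and Section VII concludes. The Appendix, which the theorem does not depend on, shows that block codes attain the same distortion.

Logarithms are to base 2, $[x]^+=\max\{x,0\}$, and $\log^+x=[\log x]^+$. A star denotes the conjugate transpose. Relations between spectral densities hold almost everywhere.

## II. Problem Statement

Let $X(\cdot)$ and $\mathbf Z(\cdot)=(Z_1(\cdot),\dots,Z_P(\cdot))^{\mathsf T}$ be real, zero-mean, jointly Gaussian and stationary. Their spectral densities $S_X$, $\mathbf S_Z$ and $\mathbf S_{ZX}$ are integrable, with the convention

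$$
\mathbb E[\mathbf Z(t+\tau)X(t)]=\int_{\mathbb R}\mathbf S_{ZX}(f)e^{2\pi if\tau}\,df .
$$

The source $X(\cdot)$ has variance $\sigma_X^2$. It is mean-square continuous, and we take a measurable version of it.

The total sampling frequency is $f_s$. Each of the $P$ branches is sampled at frequency $F=f_s/P$, which gives

$$
\mathbf Y[n]=\mathbf Z(n/F),\qquad n\in\mathbb Z .
$$

In the filter-bank model of [1], the source plus independent noise $\eta(\cdot)$ passes through filters $\mathbf H=(H_1,\dots,H_P)^{\mathsf T}$. This is the case $\mathbf S_Z=(S_X+S_\eta)\mathbf H\mathbf H^*$ and $\mathbf S_{ZX}=S_X\mathbf H$.

Let $\mathbf Y_T$ consist of the samples taken during $[-T,T]$, and put

$$
D_T(R)=\inf\ \frac1{2T}\int_{-T}^{T}\mathbb E\big(X(t)-\hat X(t)\big)^2dt. \tag{1}
$$

The infimum is over all channels from $\mathbf Y_T$ to $\hat X\in L_2[-T,T]$ with $I(\mathbf Y_T;\hat X)\le 2TR$. The iDRF of $X(\cdot)$ given $\mathbf Y[\cdot]$ is $\liminf_{T\to\infty}D_T(R)$.

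The answer involves the functions

$$
\mathbf S(f)=\sum_{k\in\mathbb Z}\mathbf S_Z(f-kF),\qquad \mathbf g(f)=\mathbf S(f)^{-1/2}\,\mathbf S_{ZX}(f),
$$

$$
\mathbf J(f)=\sum_{k\in\mathbb Z}\mathbf g(f-kF)\,\mathbf g(f-kF)^*. \tag{2}
$$

Negative powers of a singular matrix are taken on its range and are zero on its kernel. The $P\times P$ matrix $\mathbf J$ is denoted $\widetilde{\mathbf S}_{X|\mathbf Y}$ in [1].

## III. Overview of the Main Result

For a single branch, (2) becomes

$$
J(f)=\frac{\sum_k|S_{ZX}(f-kf_s)|^2}{\sum_kS_Z(f-kf_s)}, \tag{3}
$$

and the theorem says that the iDRF is the curve

$$
R=\frac12\int_{-f_s/2}^{f_s/2}\log^+\frac{J(f)}\theta\,df,\qquad
D=\sigma_X^2-\int_{-f_s/2}^{f_s/2}[J(f)-\theta]^+df. \tag{4}
$$

To see where (3) comes from, take $f_s=1$. Consider a finite combination $V=\sum_na_nY[n]$ of samples, and let $a(f)=\sum_na_ne^{-2\pi inf}$. Then

$$
\mathbb EV^2=\int_{-1/2}^{1/2}|a(f)|^2\sum_kS_Z(f-k)\,df,
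$$

$$
\int_{\mathbb R}\big(\mathbb E[X(t)V]\big)^2dt=\int_{-1/2}^{1/2}|a(f)|^2\sum_k|S_{ZX}(f-k)|^2\,df .
$$

The second quantity divided by the first is the source energy that $V$ explains, and (3) is this ratio at a single frequency. Over a finite window, the iDRF is given by waterfilling over the eigenvalues of the second quadratic form relative to the first. It remains to let the window grow.

In the proofs we choose the time unit so that $F=1$. This replaces $\mathbf J(f)$, $\theta$ and $R$ by $F\mathbf J(Ff)$, $F\theta$ and $R/F$, and leaves the theorem unchanged. From now on, integrals over $f$ without limits run over $(-\frac12,\frac12)$.

## IV. MMSE in Sub-Nyquist Sampling

We first check that $\mathbf J$ is integrable. The joint spectral matrix of $(X,\mathbf Z)$ is positive semidefinite, so

$$
|\mathbf a^*\mathbf S_{ZX}|^2\le S_X\,\mathbf a^*\mathbf S_Z\mathbf a\le S_X\,\mathbf a^*\mathbf S\mathbf a,\qquad \mathbf a\in\mathbb C^P .
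$$

Taking $\mathbf a\in\ker\mathbf S$ shows that $\mathbf S_{ZX}$ lies in the range of $\mathbf S$. Taking $\mathbf a=\mathbf S^{-1}\mathbf S_{ZX}$ gives $|\mathbf g|^2\le S_X$. Hence

$$
\mathbf S^{1/2}\mathbf g=\mathbf S_{ZX},\qquad \int\operatorname{Tr}\mathbf J(f)\,df\le\sigma_X^2. \tag{5}
$$

Let $\mathcal H$ be the closed real linear span of all the samples, with inner product $\langle u,v\rangle=\mathbb E[uv]$. The minimum mean squared error (MMSE) estimate

$$
x_t=\mathbb E\big[X(t)\,\big|\,\mathbf Y[\cdot]\big]
$$

is the orthogonal projection of $X(t)$ onto $\mathcal H$. In particular, $\|x_t\|\le\sigma_X$.

Since $\mathbf S$ is the spectral density of $\mathbf Y[\cdot]$, the correspondence

$$
Y_p[n]\ \longleftrightarrow\ e^{-2\pi inf}\,\mathbf S(f)^{1/2}\mathbf e_p \tag{6}
$$

turns $\langle u,v\rangle$ into $\int u(f)^*v(f)\,df$. Here $\mathbf e_p$ is the $p$th unit vector. It identifies $\mathcal H$ with the square-integrable functions $v$ satisfying $v(-f)=\overline{v(f)}$ and $v(f)\in\operatorname{range}\mathbf S(f)$. Indeed, if such a $v$ is orthogonal to every function in (6), then all Fourier coefficients of the integrable function $\mathbf S^{1/2}v$ vanish, so $v=0$. We use this identification throughout.

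**Proposition 1 (the estimate in the frequency domain).** *For almost every $t$,*

$$
x_t(f)=\sum_{k\in\mathbb Z}\mathbf g(f-k)\,e^{-2\pi i(f-k)t}. \tag{7}
$$

*Moreover,*

$$
\int_0^1x_t(f)\,x_t(f)^*\,dt=\mathbf J(f), \tag{8}
$$

$$
\int_{\mathbb R}\langle x_t,v\rangle^2\,dt=\int v(f)^*\mathbf J(f)v(f)\,df,\qquad v\in\mathcal H. \tag{9}
$$

*Proof.* Write $z_t(f)$ for the series in (7). It converges absolutely for almost every $f$, because $\mathbf S$ is periodic and $\mathbf S_{ZX}$ is integrable. It satisfies $z_{t+n}(f)=e^{-2\pi inf}z_t(f)$ for $n\in\mathbb Z$. Parseval's identity in $t$ gives (8) with $z_t$ in place of $x_t$. By (5), it follows that $z_t\in\mathcal H$ for almost every $t$, and that for these $t$,

$$
\langle Y_p[n],z_t\rangle=\int_{\mathbb R}S_{Z_pX}(f)\,e^{2\pi if(n-t)}df=\mathbb E\big[Y_p[n]X(t)\big].
$$

Thus $z_t$ is the projection of $X(t)$ onto $\mathcal H$, which proves (7) and (8).

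The numbers $\langle x_{t+n},v\rangle$, $n\in\mathbb Z$, are the Fourier coefficients of the integrable function $x_t(f)^*v(f)$. Parseval's identity in $f$ gives

$$
\sum_{n\in\mathbb Z}\langle x_{t+n},v\rangle^2=\int|x_t(f)^*v(f)|^2df,
$$

where both sides may be infinite. Integrating over $0\le t\le1$ and using (8) proves (9). ∎

The estimation error $\sigma_X^2-\|x_t\|^2$ has period one in $t$. By the trace of (8), its time average is

$$
\mathsf{mmse}_{X|\mathbf Y}=\sigma_X^2-\int\operatorname{Tr}\mathbf J(f)\,df. \tag{10}
$$

## V. Indirect Source Coding over a Finite Window

We use the following textbook result [11, Thm. 10.3.3]. Let $\mathbf U=(U_1,\dots,U_m)$ have independent zero-mean Gaussian coordinates with variances $\mu_1,\dots,\mu_m$. Then for every $\theta>0$,

$$
\min\Big\{\mathbb E|\mathbf U-\hat{\mathbf U}|^2:\ I(\mathbf U;\hat{\mathbf U})\le\tfrac12\sum_j\log^+\frac{\mu_j}\theta\Big\}=\sum_j\min\{\mu_j,\theta\}. \tag{11}
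$$

For a compact interval $A$, let $Q_A$ be the orthogonal projection of $\mathcal H$ onto the span of the samples taken during $A$. Define

$$
M_Av=\int_A\langle x_t,v\rangle\,x_t\,dt,\qquad B_A=Q_AM_AQ_A .
$$

Both operators are positive semidefinite, and $B_A$ has finite rank.

**Proposition 2 (finite window).** *Let $\mu_1,\dots,\mu_m$ be the positive eigenvalues of $B_{[-T,T]}$. For $\theta>0$, set*

$$
r_T(\theta)=\frac1{4T}\sum_j\log^+\frac{\mu_j}\theta,\qquad d_T(\theta)=\sigma_X^2-\frac1{2T}\sum_j[\mu_j-\theta]^+ .
$$

*Then $D_T(r_T(\theta))=d_T(\theta)$.*

*Proof.* Let $A=[-T,T]$. Choose an orthonormal basis $\{W_j\}$ of the range of $Q_A$ consisting of eigenvectors of $B_A$. As random variables, the $W_j$ are independent standard Gaussians. The functions $\psi_j(t)=\langle x_t,W_j\rangle$ satisfy

$$
\int_A\psi_j(t)\psi_l(t)\,dt=\langle W_j,B_AW_l\rangle=\mu_j\delta_{jl}. \tag{12}
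$$

Those belonging to a zero eigenvalue therefore vanish on $A$, and

$$
\tilde X(t):=\mathbb E[X(t)\mid\mathbf Y_T]=Q_Ax_t=\sum_{j=1}^mW_j\psi_j(t),\qquad t\in A .
$$

The coordinates of $\tilde X$ along the orthonormal functions $\psi_j/\sqrt{\mu_j}$ are $U_j=\sqrt{\mu_j}\,W_j$.

For any channel in (1), the error $X-\tilde X$ has mean zero and is independent of $(\mathbf Y_T,\hat X)$. Hence

$$
\int_A\mathbb E(X-\hat X)^2dt=2T\sigma_X^2-\sum_j\mu_j+\int_A\mathbb E(\tilde X-\hat X)^2dt. \tag{13}
$$

Let $\hat{\mathbf U}$ be the coordinates of $\hat X$ along the same functions. The last term of (13) is at least $\mathbb E|\mathbf U-\hat{\mathbf U}|^2$, and data processing gives $I(\mathbf U;\hat{\mathbf U})\le I(\mathbf Y_T;\hat X)$. Both inequalities are equalities when $\hat{\mathbf U}$ is generated from $\mathbf U$ and $\hat X=\sum_j\hat U_j\psi_j/\sqrt{\mu_j}$. Now apply (11). ∎

## VI. Indirect DRF under Sub-Nyquist Sampling

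### A. Letting the window grow

**Proposition 3 (eigenvalue distribution).** *Suppose that $\operatorname{Tr}\mathbf J(f)\le L$ for a constant $L$. Let $\phi$ be continuous on $[0,\infty)$ and zero near the origin. Then the eigenvalues in Proposition 2 are at most $L$, and*

$$
\lim_{T\to\infty}\frac1{2T}\sum_j\phi(\mu_j)=\int\operatorname{Tr}\phi(\mathbf J(f))\,df .
$$

*Proof.* Put $h(\lambda)=\phi(\lambda)/\lambda$, with $h(0)=0$. For $A=[-T,T]$, (12) gives

$$
\sum_j\phi(\mu_j)=\sum_jh(\mu_j)\int_A\psi_j(t)^2dt=\int_A\langle x_t,h(B_A)x_t\rangle\,dt. \tag{14}
$$

We find the limiting contribution of the interval $[0,1]$ to (14), and then use stationarity for the other unit intervals.

Let the endpoints of $A$ tend independently to $-\infty$ and $+\infty$, and let $J$ denote multiplication by $\mathbf J(f)$ on $\mathcal H$. By (9), we have $0\le M_A\le J\le L$, so $0\le B_A\le L$. For every $v\in\mathcal H$,

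$$
\|(J-M_A)v\|^2\le L\,\langle v,(J-M_A)v\rangle=L\int_{\mathbb R\setminus A}\langle x_t,v\rangle^2dt\longrightarrow0 .
$$

Also $Q_Av\to v$, by the definition of $\mathcal H$. These operators are uniformly bounded, so $B_A^kv\to J^kv$ for every $k\ge0$. Approximating $h$ uniformly on $[0,L]$ by polynomials gives $h(B_A)v\to h(J)v$.

The integrand in (14) is bounded in absolute value by $\sigma_X^2\max_{[0,L]}|h|$. Bounded convergence and (8) now give

$$
\begin{aligned}
c(A):=\int_0^1\langle x_t,h(B_A)x_t\rangle\,dt\ \longrightarrow\ &\int_0^1\!\!\int x_t(f)^*h(\mathbf J(f))\,x_t(f)\,df\,dt\\
=\ &\int\operatorname{Tr}\phi(\mathbf J(f))\,df=:c .
\end{aligned}
$$

Thus for each $\epsilon>0$ there is an $N\ge1$ such that $|c(A)-c|\le\epsilon$ whenever $A\supseteq[-N,N]$.

Return to $A=[-T,T]$. For $n\in\mathbb Z$, multiplication by $e^{2\pi inf}$ is an isometry of $\mathcal H$ onto itself. It sends $x_t$ to $x_{t-n}$ and $Y_p[k]$ to $Y_p[k-n]$, so it conjugates $B_A$ to $B_{A-n}$. The interval $[n,n+1]$ therefore contributes $c(A-n)$ to (14), which is within $\epsilon$ of $c$ when $|n|\le T-N$. These intervals cover $A$ except for a length of at most $2N+1$, on which the integrand is bounded. Divide (14) by $2T$, let $T\to\infty$, and then let $\epsilon\to0$. ∎

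### B. Main result

We state the theorem for general $F=f_s/P$.

**Theorem 4 (single-branch and multi-branch sampling [1]).** *In the setting of Section II, let $\lambda_1(f),\dots,\lambda_P(f)$ be the eigenvalues of $\mathbf J(f)$. For $\theta>0$, define*

$$
R(\theta)=\frac12\sum_{p=1}^P\int_{-F/2}^{F/2}\log^+\frac{\lambda_p(f)}\theta\,df,
$$

$$
\begin{aligned}
D(\theta)&=\sigma_X^2-\sum_{p=1}^P\int_{-F/2}^{F/2}[\lambda_p(f)-\theta]^+df\\
&=\mathsf{mmse}_{X|\mathbf Y}+\sum_{p=1}^P\int_{-F/2}^{F/2}\min\{\lambda_p(f),\theta\}\,df .
\end{aligned}
$$

*Then $\lim_{T\to\infty}D_T(R(\theta))=D(\theta)$.*

*Proof.* Take $F=1$. The two forms of $D(\theta)$ agree by (10). By (5) and dominated convergence, $R(\cdot)$ and $D(\cdot)$ are finite and continuous. Write $R=R(\theta)$. If $R=0$, then $D(\theta)=\sigma_X^2=D_T(0)$, so assume $R>0$.

To use Proposition 3, pass $X$ through the ideal filter with passband

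$$
E_L=\{f\in\mathbb R:\operatorname{Tr}\mathbf J(f)\le L\},
$$

and call the output $X^L$. The set $E_L$ is symmetric and periodic. Hence $(X^L,\mathbf Z)$ satisfies the assumptions of Section II, with $\mathbf J$ replaced by $\mathbf J\,\mathbf 1_{E_L}$. We mark the quantities for this pair with a superscript $L$. As $L\to\infty$,

$$
\epsilon_L^2:=\mathbb E\big(X(t)-X^L(t)\big)^2=\int_{\mathbb R\setminus E_L}S_X(f)\,df\longrightarrow0 .
$$

The samples have not changed, so the same channels are allowed in (1) for both sources. The triangle inequality gives, for every $T$,

$$
\Big|\sqrt{D_T(R)}-\sqrt{D_T^L(R)}\Big|\le\epsilon_L. \tag{15}
$$

Fix $\vartheta>0$ and apply Proposition 3 to $\frac12\log^+(\lambda/\vartheta)$ and $[\lambda-\vartheta]^+$. Monotone convergence in $L$ yields

$$
\lim_{L\to\infty}\lim_{T\to\infty}\big(r_T^L(\vartheta),\,d_T^L(\vartheta)\big)=\big(R(\vartheta),\,D(\vartheta)\big). \tag{16}
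$$

If $\vartheta>\theta$, then $R(\vartheta)<R$. For large $L$ and then large $T$, we have $r_T^L(\vartheta)<R$. Since $D_T^L$ is non-increasing, Proposition 2 gives $D_T^L(R)\le d_T^L(\vartheta)$. By (15) and (16),

$$
\limsup_{T\to\infty}D_T(R)\le D(\vartheta).
$$

If $\vartheta<\theta$, then $R(\vartheta)>R$, and the same steps with the inequalities reversed give $\liminf_{T\to\infty}D_T(R)\ge D(\vartheta)$. Let $\vartheta\to\theta$ from each side. ∎

*Remarks*

(i) The theorem determines the whole iDRF. Unless $\mathbf J=0$ almost everywhere, $R(\theta)$ takes every positive value. If $\mathbf J=0$ or $R=0$, every allowed reconstruction is independent of the source and the iDRF equals $\sigma_X^2$. For $P=1$ we obtain (4), which is [1, Thm. 14].

(ii) We have corrected three misprints in the arXiv version of [1]. Its Theorem 20 has $\lambda_p-\theta$ inside the logarithm, where $\lambda_p/\theta$ is meant. The same theorem writes $f_s$ for the aliasing period, although each branch runs at $f_s/P$. Its definition of the information rate divides by $T$ for a window of length $2T$.

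(iii) Complex pre-sampling filters are mentioned in [1]. Theorem 4 covers them if each complex branch is written as two real branches, both sampled at frequency $F$. This convention is necessary. For example, let $S_X$ be flat on $[-W,W]$, with no noise, $H=\mathbf 1_{[0,W]}$ and $f_s=W$. The samples determine $X=2\operatorname{Re}Z$, whereas inserting the complex process $Z$ into (3) would give an MMSE of $\sigma_X^2/2$.

## VII. Conclusions

The iDRF of a sampled Gaussian source follows from finite-dimensional waterfilling, two applications of Parseval's identity, and an average over time shifts. Aliasing enters only through the computation of the estimate in Proposition 1. Once that is done, the argument is the same for every sampling frequency and every number of branches.

## Appendix: Block Codes

**Proposition 5.** *Theorem 4 remains true if the infimum in (1) is restricted to deterministic maps taking at most $2^{2TR}$ values.*

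*Proof.* Such maps are allowed in (1), so only achievability needs proof. The case $R=0$ is trivial. We use Shannon's coding theorem for the memoryless Gaussian source [12, Ch. 9]: for each $\rho>0$, a vector of $n$ independent standard Gaussians can be quantized to at most $2^{n\rho}$ values with total mean squared error $n2^{-2\rho}+o(n)$.

Take $F=1$ and $R=R(\theta)>0$. Fix $L$ and $\vartheta>\theta$, and choose $b>1$ with $R(\vartheta)+\frac P2\log b<R$. Form the variables $W_j$ of Proposition 2 for the source $X^L$. There are $m\le P(2T+1)$ of them with $\mu_j>0$, and all $\mu_j\le L$.

Set $\hat W_j=0$ when $\mu_j\le\vartheta$. Divide the other indices into the groups

$$
\{j:\ \vartheta b^{k-1}<\mu_j\le\vartheta b^k\},\qquad k\ge1 .
$$

The range of $k$ is bounded independently of $T$. Quantize the $W_j$ in group $k$ together, with $\rho=\frac k2\log b$. The total number of bits is at most

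$$
2T\,r_T^L(\vartheta)+\frac m2\log b .
$$

This is below $2TR$ for large $T$, since $\lim_Tr_T^L(\vartheta)\le R(\vartheta)$. The error satisfies

$$
\sum_j\mu_j\,\mathbb E(W_j-\hat W_j)^2\le\sum_j\min\{\mu_j,\vartheta\}+o(T).
$$

By (13), the reconstruction $\hat X=\sum_j\hat W_j\psi_j$ has distortion at most $d_T^L(\vartheta)+o(1)$ for $X^L$. Replacing $X^L$ by $X$ changes the square root of this distortion by at most $\epsilon_L$. Let $T\to\infty$, then $L\to\infty$, and finally $\vartheta\downarrow\theta$, using (16). ∎
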